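\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lse}{lse}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{Global Convergence of the Minimum Covariance Determinant Algorithm for Interval-valued Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Interval-valued Minimum Covariance Determinant (IMCD) estimator is computed by concentration steps, which have only been shown to stop at a local solution. We prove a global guarantee in fixed dimension, for a class of elliptical models that includes the normal and Student distributions. From every start, the algorithm stops after $O_P(\log n)$ steps at a subset that differs from the globally optimal one in $O_P(1)$ observations. This cannot be improved to exact optimality: we find the limit of the expected number of fixed points, and it exceeds one. Convergence to a neighborhood of the population solution persists under a small fraction of adversarial contamination. We also obtain the influence function, the limit distribution and the breakdown point. The results apply to the conventional FastMCD algorithm at every elliptical distribution with a continuous, strictly unimodal density. For interval-valued data, a counterexample shows that unimodality alone is not enough.
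\end{abstract}
\end{frontmatter}

\section{Introduction}

Aggregated measurements are often recorded as intervals. Symbolic Data Analysis provides a mean and a covariance matrix for such data that account for the variability inside each interval (Oliveira et al., 2024), but both are sensitive to outliers. For conventional data, a standard remedy is the Minimum Covariance Determinant (MCD) estimator (Rousseeuw, 1985). It is usually computed with the concentration steps, or C-steps, of the FastMCD algorithm (Rousseeuw and Van Driessen, 1999). Versions exist for intervals (Tian and Qin, 2024) and for matrices (Mayrhofer et al., 2025).

Loureiro et al.\ (2026) introduced the IMCD estimator, which is based on the Mallows distance. They proved that its objective function is concave in the weights. They deduced that C-steps decrease the objective and converge to a local solution, which depends on the start. This gives no bound on the distance to the global solution or on the number of steps. They also left the influence function and the breakdown point open.

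The same gap is present for conventional data. The asymptotic theory of Butler et al.\ (1993), Croux and Haesbroeck (1999) and Cator and Lopuha\"a (2012), like the recent analysis of Li and Jin (2026), concerns the exact minimizer. Bernholt and Fischer (2004) compute that minimizer in polynomial time in fixed dimension, with a degree that grows with the dimension, and they show NP-hardness in general. Hawkins and Olive (2002) and Olive (2017) stressed that such theory does not transfer to algorithms with a fixed number of random starts. Iterated trimming is itself an old idea (Gnanadesikan and Kettenring, 1972; Gillick, 1980), and in regression it has been analyzed from a consistent initial estimate (Johansen and Nielsen, 2013). We know of no earlier comparison of all fixed points of the C-step with the global minimizer.

In this paper we give such a comparison. Our main result, Theorem~\ref{thm:main}, states that every fixed point differs from the optimal subset in a number of observations that has an exponential tail, uniformly in the sample size. It also bounds the length of every run. Theorem~\ref{thm:count} shows that this number is nonzero with non-vanishing probability. Both theorems include the conventional MCD.

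The key step is a hidden convexity. The objective is concave in the weights, but once the weights are optimized out, its population version is strictly convex along geodesics of positive definite matrices. Geodesic convexity is familiar for M-estimators of scatter (D\"umbgen and Tyler, 2016), where the loss of each observation is convex. With trimming, it emerges only after integration. To prove it we adapt the logarithmic change of variables that Cordero-Erausquin et al.\ (2004) used for the (B)-conjecture. Our condition (E2) is the one in Cordero-Erausquin and Rotem (2023).

Section~\ref{sec:data} fixes the notation and the model, and Section~\ref{sec:imcd} states the convergence results. Section~\ref{sec:robust} treats the influence function and the breakdown point. Section~\ref{sec:examples} contains an example and a counterexample, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

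\section{Interval-valued Data}\label{sec:data}

An observation of $p$ intervals is a vector $x\in\R^d$, $d=2p$, listing the $p$ centers and then the $p$ ranges. The microdata are described by non-degenerate latent variables $U_1,\dots,U_p$ on $[-1,1]$ with known distributions. Let $\Psi=\diag(\E U_1,\dots,\E U_p)$ and $\Lambda=[\,I_p\ \ \Psi/2\,]$. Let $\Xi$ be the covariance matrix of $(F_{U_j}^{-1}(T))_{j\le p}$, with $T$ uniform on $(0,1)$. If $x$ has covariance matrix $M$, its symbolic covariance matrix is
\[
\Phi(M)=\Lambda M\Lambda^\top+\tfrac14\,\Xi\bullet M_{RR},
\]
where $M_{RR}$ is the block of the ranges and $\bullet$ is the entrywise product (Loureiro et al., 2026, Prop.~3.1).

Write $\Xi=\sum_{l=2}^{\ell}\xi_l\xi_l^\top$ with $\ell=1+\operatorname{rank}\Xi$, and put $A_1=\Lambda$ and $A_l=\frac12[\,0\ \ \diag(\xi_l)\,]$. Then $\Phi$ and its adjoint $H$ are
\[
\Phi(M)=\sum_{l=1}^{\ell}A_lMA_l^\top,\qquad H(V)=\sum_{l=1}^{\ell}A_l^\top VA_l .
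\]
Both maps preserve positive definiteness. The map $H$ is injective, because the upper left block of $H(V)$ is $V$. \emph{Conventional data} are the case $d=p$, $\ell=1$, $A_1=I_p$.

For a parameter $\theta=(a,S)$, with $a\in\R^d$ and $S\succ0$ of order $p$, the squared Interval-Mahalanobis distance is
\[
Q_\theta(x)=(x-a)^\top H(S^{-1})(x-a)=\tr\{S^{-1}\Phi((x-a)(x-a)^\top)\}.
\]

The model $P$ has density $f(x)=\varphi((x-\mu)^\top\Sigma^{-1}(x-\mu))$, where $\Sigma\succ0$ is arbitrary. We use two conditions.
\begin{itemize}
\item[(E1)] $\varphi$ is continuous and non-increasing on $[0,\infty)$, and strictly decreasing where it is positive.
\item[(E2)] $t\mapsto\log\varphi(e^t)\in[-\infty,\infty)$ is concave.
\end{itemize}
Both hold for the normal, Student, Cauchy and power exponential distributions. They also hold for $\varphi(s)\propto(1-s)_+^{b}$, $b>0$, whose compact support is compatible with non-negative ranges. No moments are required.

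\emph{Unless stated otherwise, we assume (E1) and, for interval-valued data only, (E2).} We fix a coverage $\alpha\in(0,1)$. The letters $c$ and $C$ denote positive constants that depend only on $P$, $\alpha$ and $\Phi$, and they may change from line to line.

\section{IMCD Estimator}\label{sec:imcd}

Let $x_1,\dots,x_n$ be a sample and $m=\lfloor\alpha n\rfloor$. For $z\in\{0,1\}^n$ with $\sum_iz_i=m$, let $\theta(z)=(\overline x_B(z),S_B(z))$ be the mean and the symbolic covariance matrix of the selected observations. The raw IMCD estimator is $\theta(\hat z)$, where $\hat z$ minimizes $g(z)=\log\det S_B(z)$. A C-step from $\theta$ selects $m$ observations with the smallest $Q_\theta(x_i)$, and a \emph{run} iterates this step. We call $z$ a \emph{fixed point} if a C-step from $\theta(z)$ can select $z$. The algorithm of Loureiro et al.\ (2026) returns a fixed point before reweighting, and so does FastMCD when iterated to convergence.

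\subsection{The Population C-step}

We use the trimming functions of Cator and Lopuha\"a (2012). Let $P'$ be a probability measure and $\alpha'\in(0,1)$. A \emph{trimming} is a function $w:\R^d\to[0,1]$ with $\int w\,dP'=\alpha'$ and $\int|x|^2w\,dP'<\infty$. Let $\theta_w=(a_w,S_w)$ be the mean and symbolic covariance matrix of $wP'/\alpha'$.

A C-step from $\theta$ picks a trimming with $\ind\{Q_\theta<\tau\}\le w\le\ind\{Q_\theta\le\tau\}$ for some threshold $\tau$, and it returns $\theta^+=\theta_w$. A trimming is \emph{fixed} if it can be picked from $\theta_w$, and \emph{optimal} if it minimizes $\det S_w$. Sample C-steps are the case where $P'$ is the empirical measure and $\alpha'=m/n$.

For all $\theta$ and all $w$ with $S_w\succ0$,
\begin{equation}\label{eq:identity}
\log\det S+\frac1{\alpha'}\int Q_\theta w\,dP'=\log\det S+\tr(S^{-1}S_w)+Q_\theta(a_w)\ge\log\det S_w+p,
\end{equation}
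with equality only if $\theta=\theta_w$. Let $L'(\theta)$ be the minimum of the left side over $w$. The C-step attains this minimum, so
\begin{equation}\label{eq:descent}
L'(\theta^+)\le\log\det S^++p\le L'(\theta),
\end{equation}
and the second inequality is strict unless $\theta^+=\theta$. The first is strict unless the trimming picked is fixed. This is the known descent property: optimal subsets are fixed points, and $g$ decreases strictly along a run until a fixed point is reached.

For $(P',\alpha')=(P,\alpha)$ we write $L$ for $L'$ and $F(\theta)$ for $\theta^+$. On the boundary of an ellipsoid $E=\{Q\le\tau\}$, let $d\nu=f\,d\sigma/|\nabla Q|$, where $\sigma$ is surface measure. Put
\[
\Cov_\nu(u,v)=\int(u-\bar u)(v-\bar v)\,d\nu,\qquad \Var_\nu(u)=\Cov_\nu(u,u),
\]
where bars denote $\nu$-averages. Note that $\nu$ is not normalized. The convexity of $L$ comes from the following Poincar\'e-type inequality.

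\begin{proposition}[Boundary Inequality]\label{prop:boundary}
Let $\mu=0$, $H_0\succ0$, $Q(x)=x^\top H_0x$ and $E=\{Q\le\tau\}$, with $0<P(E)<1$. Assume (E1), and either (E2) or $H_0\propto\Sigma^{-1}$. Then every symmetric matrix $K\ne0$ satisfies
\[
\Var_\nu(x^\top Kx)<\int_Ex^\top KH_0^{-1}Kx\,dP .
\]
\end{proposition}
\begin{proof}See \ref{app:boundary}.\end{proof}

\begin{theorem}[Unique Fixed Point]\label{thm:pop}
The map $F$ is continuously differentiable and has exactly one fixed point, $\theta_*=(\mu,S_*)$, which is the parameter of every optimal trimming of $P$. The derivative $J$ of $F$ at $\theta_*$ is self-adjoint for a suitable inner product. Its eigenvalues lie in $[0,1)$ and are not all zero.
\end{theorem}
\begin{proof}See \ref{app:pop}.\end{proof}

\subsection{Convergence of the IMCD Algorithm}

Let $\mathcal A$ be the class of intersections of two sets, each of the form $\{q\le0\}$ or $\{q<0\}$ with $q$ a polynomial of degree at most two. Define
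\[
\Delta=|\alpha'-\alpha|+\sup_{A\in\mathcal A}|P'(A)-P(A)| .
\]
For a run that starts at $\theta_0=(a_0,S_0)$, put $t_0=\lceil\log_2(1+\tr S_0)\rceil$.

\begin{theorem}[Stability]\label{thm:stable}
There are $\Delta_0,C>0$ and $\rho<1$ with the following property. If $\Delta\le\Delta_0$, every run that starts at the parameter of a trimming of $P'$ satisfies
\[
|\theta_t-\theta_*|\le C(\Delta+\rho^{\,t-t_0}),\qquad t\ge t_0 .
\]
In particular, $|\theta_w-\theta_*|\le C\Delta$ for every fixed trimming $w$.
\end{theorem}
\begin{proof}See \ref{app:stable}.\end{proof}

The class $\mathcal A$ has finite Vapnik--Chervonenkis dimension. For an independent sample from $P$, the standard bound for such classes (van der Vaart and Wellner, 1996, Section 2.14) gives
\begin{equation}\label{eq:vc}
\Prob\big(\Delta>C\sqrt{k/n}\,\big)\le e^{-k},\qquad k\ge1 .
\end{equation}
Replacing $\varepsilon n$ observations by arbitrary points increases $\Delta$ by at most $\varepsilon$. So for $\varepsilon\le\Delta_0/2$, every run approaches $\theta_*$ geometrically, up to an error $O_P(\varepsilon+n^{-1/2})$. This holds even if the starting subset contains all the outliers.

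Without contamination, much more is true.

\begin{theorem}[Global Convergence]\label{thm:main}
Let $x_1,\dots,x_n$ be independent with distribution $P$, where $n\ge C$. The minimizer $\hat z$ is almost surely unique. For every $k\ge1$, with probability at least $1-Ce^{-ck}$:
\begin{itemize}
\item[(a)] every fixed point $z$ satisfies $\sum_i|z_i-\hat z_i|\le Ck$;
\item[(b)] there are at most $Ck^C$ fixed points, and every run, from any $m$-subset, reaches one within $t_0+C\log n+Ck^C$ steps.
\end{itemize}
Moreover, uniformly over the fixed points $z$,
\[
\theta(z)-\theta(\hat z)=O_P(n^{-1}),\qquad g(z)-g(\hat z)=O_P(n^{-2}).
\]
\end{theorem}
\begin{proof}See \ref{app:main}.\end{proof}

If $P$ has a finite moment of some positive order, then $t_0=O_P(\log n)$ uniformly over the starts. Condition (E2) guarantees such a moment, since it makes the density of the logarithm of the radius log-concave. A single run then costs $O_P(n\log n)$ operations.

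The only possible improvement in the order of (a) would be $z=\hat z$ with probability tending to one. This is false.

\begin{theorem}[Number of Fixed Points]\label{thm:count}
In the setting of Theorem~\ref{thm:main}, the number $\mathcal N_n$ of fixed points satisfies
\[
\lim_{n\to\infty}\E\,\mathcal N_n=\frac1{\det(I-J)}>1 .
\]
The probability that some fixed point is not optimal is bounded away from zero as $n\to\infty$.
\end{theorem}
\begin{proof}See \ref{app:count}.\end{proof}

\section{Influence Function and Breakdown Point}\label{sec:robust}

Let $E_*$ be the ellipsoid of $P$-mass $\alpha$ selected from $\theta_*$. Put $B(x)=\Phi((x-\mu)(x-\mu)^\top)$, and let $\bar B$ be the $\nu$-average of $B$ on $\partial E_*$. Define the bounded function
\[
\mathrm{IF}(x)=(I-J)^{-1}\Big(\frac{\ind_{E_*}(x)}{\alpha}(x-\mu),\ \frac{\ind_{E_*}(x)}{\alpha}\big(B(x)-\bar B\big)+\bar B-S_*\Big).
\]

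\begin{proposition}\label{prop:if}
Let $x\notin\partial E_*$, and let $\theta_\varepsilon$ be the parameter of any fixed trimming of $(1-\varepsilon)P+\varepsilon\delta_x$ with $\alpha'=\alpha$, for instance an optimal one. Then $(\theta_\varepsilon-\theta_*)/\varepsilon\to\mathrm{IF}(x)$ as $\varepsilon\downarrow0$. In the setting of Theorem~\ref{thm:main}, uniformly over the fixed points $z$,
\[
\sqrt n\,(\theta(z)-\theta_*)=n^{-1/2}\sum_{i=1}^n\mathrm{IF}(x_i)+o_P(1).
\]
Hence the output of the algorithm and the exact estimator have the same normal limit.
\end{proposition}
\begin{proof}See \ref{app:if}.\end{proof}

The next result holds for any dataset and any subset size $m\le n$. Breakdown means that the estimate can be driven out of every compact subset of the parameter space. Part (a) adapts the classical argument (Rousseeuw, 1985; Lopuha\"a and Rousseeuw, 1991). Part (b) parallels the bound of Donoho (1982) for iterative trimming.

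\begin{proposition}\label{prop:bdp}
Let $\kappa$ be the largest size of a subset with a singular symbolic covariance matrix, and suppose that $\kappa<m$.
\begin{itemize}
\item[(a)] The replacement breakdown point of $\theta(\hat z)$ is $\min(n-m+1,\,m-\kappa)/n$.
\item[(b)] If $\ell m/(p+\ell)\le k<m-\kappa$, replacing $k$ observations can create fixed points with arbitrarily large barycenter.
\end{itemize}
\end{proposition}
\begin{proof}See \ref{app:bdp}.\end{proof}

By (b), a guarantee that covers all starts must restrict the contamination, as Theorem~\ref{thm:stable} does. For identically distributed latent variables, $\ell=2$, so the admissible fraction is at most of order $1/p$.

\section{Examples}\label{sec:examples}

\subsection{Conventional Normal Data}

Let $q$ be the $\alpha$-quantile of $\chi^2_p$, and put $\alpha_j=\Prob(\chi^2_{p+2j}\le q)$. We evaluate \eqref{eq:J} below, using that $\alpha_{j-1}-\alpha_j$ is twice the $\chi^2_{p+2j}$ density at $q$. The eigenvalues of $J$ are $1-\alpha_1/\alpha$ for the location, $1-\alpha_2/\alpha_1$ for the shape, and $0$ for the scale. Hence
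\[
\lim_{n\to\infty}\E\,\mathcal N_n=(\alpha/\alpha_1)^p\,(\alpha_1/\alpha_2)^{p(p+1)/2-1}.
\]
This is about $7$ for $p=1$, $\alpha=1/2$, and about $21$ for $p=2$, $\alpha=3/4$. Different starts can therefore be expected to give different subsets, although all of them are statistically equivalent.

\subsection{Unimodality Is Not Enough for Intervals}

The conventional MCD functional is unique at strictly unimodal elliptical distributions (Butler et al., 1993). The interval-valued analogue of this statement fails, so (E2) cannot simply be dropped from Theorem~\ref{thm:pop}.

\begin{proposition}\label{prop:counter}
Let $p=2$, with uniform latent variables, and let $\alpha\in(0,1)$. There is a compactly supported elliptical distribution, with positive ranges and satisfying (E1), that has optimal trimmings with different parameters.
\end{proposition}
\begin{proof}See \ref{app:counter}.\end{proof}

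\section{Conclusion}\label{sec:conclusion}

Under the models considered, one run of C-steps finds the optimal subset up to a bounded number of observations, and this order is sharp. The asymptotic theory of the exact IMCD and MCD estimators thus applies to the estimates computed in practice.

The results have limits. The dimension is fixed, and the constants, including $\Delta_0$, are not explicit. Theorems~\ref{thm:main} and~\ref{thm:count} concern uncontaminated samples. For intervals, we do not claim that $S_*$ is a multiple of the untrimmed symbolic covariance matrix. The reweighting step and the estimation of the latent distributions are not analyzed.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bernholt, T., Fischer, P., 2004. The complexity of computing the MCD-estimator. Theoret. Comput. Sci. 326, 383--398.
\item Butler, R.W., Davies, P.L., Jhun, M., 1993. Asymptotics for the minimum covariance determinant estimator. Ann. Statist. 21, 1385--1400.
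\item Cator, E.A., Lopuha\"a, H.P., 2012. Central limit theorem and influence function for the MCD estimators at general multivariate distributions. Bernoulli 18, 520--551.
\item Cordero-Erausquin, D., Fradelizi, M., Maurey, B., 2004. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. J. Funct. Anal. 214, 410--427.
\item Cordero-Erausquin, D., Rotem, L., 2023. Improved log-concavity for rotationally invariant measures of symmetric convex sets. Ann. Probab. 51.
\item Croux, C., Haesbroeck, G., 1999. Influence function and efficiency of the minimum covariance determinant scatter matrix estimator. J. Multivariate Anal. 71, 161--190.
\item Donoho, D.L., 1982. Breakdown properties of multivariate location estimators. Qualifying paper, Harvard University.
\item D\"umbgen, L., Tyler, D.E., 2016. Geodesic convexity and regularized scatter estimators. arXiv:1607.05455.
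\item Esseen, C.G., 1966. On the Kolmogorov--Rogozin inequality for the concentration function. Z. Wahrsch. Verw. Gebiete 5, 210--216.
\item Gillick, L.S., 1980. Iterative Ellipsoidal Trimming. Ph.D. thesis, MIT.
\item Gnanadesikan, R., Kettenring, J.R., 1972. Robust estimates, residuals, and outlier detection with multiresponse data. Biometrics 28, 81--124.
\item Hawkins, D.M., Olive, D.J., 2002. Inconsistency of resampling algorithms for high-breakdown regression estimators and a new algorithm. J. Amer. Statist. Assoc. 97, 136--159.
\item Johansen, S., Nielsen, B., 2013. Outlier detection in regression using an iterated one-step approximation to the Huber-skip estimator. Econometrics 1, 53--70.
\item Li, C., Jin, B., 2026. Initial subset-size selection for minimum covariance determinant estimation. arXiv:2611.12266.
\item Lopuha\"a, H.P., Rousseeuw, P.J., 1991. Breakdown points of affine equivariant estimators of multivariate location and covariance matrices. Ann. Statist. 19, 229--248.
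\item Loureiro, C.P., Oliveira, M.R., Brito, P., Oliveira, L., 2026. Minimum covariance determinant estimator and outlier detection for interval-valued data. arXiv:2604.26769.
\item Mayrhofer, M., Radoji\v{c}i\'c, U., Filzmoser, P., 2025. Robust covariance estimation and explainable outlier detection for matrix-valued data. arXiv:2403.03975.
\item Olive, D.J., 2017. Robust Multivariate Analysis. Springer.
\item Oliveira, M.R., Pinheiro, D., Oliveira, L., 2024. Location and association measures for interval-valued data based on Mallows' distance. Preprint.
\item Rousseeuw, P.J., 1985. Multivariate estimation with high breakdown point. In: Mathematical Statistics and Applications, Vol. B. Reidel, 283--297.
\item Rousseeuw, P.J., Van Driessen, K., 1999. A fast algorithm for the minimum covariance determinant estimator. Technometrics 41, 212--223.
\item Stein, E.M., 1993. Harmonic Analysis. Princeton University Press.
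\item Tian, W., Qin, Z., 2024. The minimum covariance determinant estimator for interval-valued data. Stat. Comput. 34.
\item van der Vaart, A.W., Wellner, J.A., 1996. Weak Convergence and Empirical Processes. Springer.
\end{list}
\normalsize

\appendix
\section{Proofs from Section \ref{sec:imcd}}

\subsection{Preliminaries}

Translate so that $\mu=0$. Let $D=1+d+p(p+1)/2$. For $\omega=(\theta,\tau)\in\R^D$, put $E_\omega=\{Q_\theta\le\tau\}$ and
\[
h(x)=(1,x,\Phi(xx^\top)),\qquad G(\omega)=\int_{E_\omega}h\,dP,\qquad \pi(\theta)=(1,a,S+\Phi(aa^\top)).
\]
Then $\alpha'\pi(\theta_w)=\int hw\,dP'$. The $D$ coordinates of $h$ are linearly independent polynomials, because $H$ is injective.

Let $u$ be continuous. Polar coordinates about an interior point show that $\int_{E_\omega}u\,dP$ is $C^1$ in $\omega$, with derivative $\int u\,(\dot\tau-\dot Q)\,d\nu$. If $0<P(E_\omega)<1$, the open convex set $\{f>0\}$ meets $\partial E_\omega$, so $\nu\ne0$. Hence the threshold $\tau_\theta$ that gives mass $\alpha$ is unique and $C^1$, and $F$ and $L$ are $C^1$.

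Along a smooth curve of parameters with the mass held at $\alpha$, the derivative $\dot\tau$ is the $\nu$-average of $\dot Q$. Since $Q$ is constant on $\partial E$, we get
\begin{equation}\label{eq:deriv}
\begin{gathered}
\frac d{dt}\int_Eu\,dP=-\Cov_\nu(u,\dot Q),\qquad \frac d{dt}\int_EQ\,dP=\int_E\dot Q\,dP,\\
\frac{d^2}{dt^2}\int_EQ\,dP=\int_E\ddot Q\,dP-\Var_\nu(\dot Q).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:compact}
Assume only (E1). There are $\Delta_0>0$ and a compact set $\Theta$ of parameters such that the following hold whenever $\Delta\le\Delta_0$.
\begin{itemize}
\item[(i)] Every trimming has $S_w\succeq cI$. Every run started at some $\theta_w$ lies in $\Theta$ for $t\ge t_0$.
\item[(ii)] Optimal trimmings exist, and their parameters are exactly the minimizers of $L'$.
\item[(iii)] A C-step from $\theta\in\Theta$, with trimming $w$ and threshold $\tau$, satisfies
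\[
|P(E_\omega)-\alpha|\le\Delta,\qquad \Big|\int hw\,dP'-G(\omega)\Big|\le C\Delta,\qquad |\theta^+-F(\theta)|\le C\Delta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\delta>0$ so that every slab of half-width $\delta$ has $P$-mass at most $\alpha/4$. For small $\Delta_0$, such slabs have mass at most $1/2$ under $wP'/\alpha'$. The covariance matrix of this measure is then at least $(\delta^2/2)I$, so $S_w\succeq cI$.

Fix a ball $B_1$ such that $P(B_1^c)$ and $P'(B_1^c)$ are both below $\min(\alpha'/2,1-\alpha')$ whenever $\Delta\le\Delta_0$. Let $\theta=\theta_w$. Under $wP'/\alpha'$, the function $Q_\theta$ has mean $p$ and $B_1$ has mass above $1/2$. By Markov's inequality, some point of $B_1$ has $Q_\theta\le2p$. Since $H(S^{-1})\preceq CI$, it follows that $Q_\theta\le\tau_0$ on $B_1$, for a constant $\tau_0$. As $P'(B_1)>\alpha'$, the next threshold is at most $\tau_0$.

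Also $H(S^{-1})\succeq cI/\tr S$. The ellipsoid $\{Q_\theta\le\tau_0\}$, which contains $a$ and $B_1$, therefore lies in $\{|x|^2\le C\tr S\}$. So for every $R$,
\[
\tr S^+\le C\{R^2+P'(|x|>R)\tr S\}.
\]
Taking $R$ large and then $\Delta_0$ small gives $\tr S^+\le\frac12\tr S+C$. Together with $|a|^2\le C\tr S$, this proves (i).

(ii) For $\theta\in\Theta$, the threshold is at most $\max_{B_1}Q_\theta$, so all selected ellipsoids lie in a fixed ball. Hence $L'$ is a minimum of uniformly Lipschitz functions on $\Theta$, and it is continuous there. By (i) and \eqref{eq:descent}, its minimum on $\Theta$ is its global minimum. Any minimizer satisfies $\theta^+=\theta$, so it is the parameter of a trimming with $\log\det S+p=\min L'$. Every trimming has $\log\det S_w+p\ge L'(\theta_w)$, and (ii) follows.

(iii) The first bound follows from $P'(Q_\theta<\tau)\le\alpha'\le P'(Q_\theta\le\tau)$ and $P(\partial E_\omega)=0$. For the second, use $P'(\partial E_\omega)\le\Delta$ and integrate over the level sets of each coordinate of $h$ within $E_\omega$. These sets belong to $\mathcal A$, and $h$ is bounded on the fixed ball. Finally, $E_\omega$ and $E_{(\theta,\tau_\theta)}$ are nested and their masses differ by at most $\Delta$. This gives the third bound.
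\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}\label{app:boundary}

After a linear change of variables, we may assume that $E=\{|y|^2\le\tau\}$ and $f(y)=\varphi(\sum_jy_j^2/\lambda_j)$, with a constant absorbed in $\varphi$. The claim becomes $\Var_\nu(y^\top Ay)<\int_Ey^\top A^2y\,dP$ for symmetric $A\ne0$. Put $\sigma_j=\int_Ey_j^2\,dP$. Since $f$ is even in each coordinate,
\begin{align*}
\Var_\nu(y^\top Ay)&=\Var_\nu\Big(\sum_jA_{jj}y_j^2\Big)+4\sum_{i<j}A_{ij}^2\int y_i^2y_j^2\,d\nu,\\
\int_Ey^\top A^2y\,dP&=\sum_jA_{jj}^2\sigma_j+\sum_{i<j}A_{ij}^2(\sigma_i+\sigma_j).
\end{align*}

\emph{Off-diagonal terms.} Let $u=1$, or $u=y_j^2$ with $j\ne i$. Let $y_{-i}$ collect the coordinates other than $y_i$, and put $b=(\tau-|y_{-i}|^2)^{1/2}$. Projecting both hemispheres onto $y_{-i}$ gives
\begin{equation}\label{eq:chord}
2\int y_i^2u\,d\nu=\int_{|y_{-i}|^2\le\tau}2b\,u\,f(b,y_{-i})\,dy_{-i}<\int_Eu\,dP .
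\end{equation}
The inequality holds because $f$ is smallest at the ends of each chord, strictly so for chords near the origin. Hence $4\int y_i^2y_j^2\,d\nu<\sigma_i+\sigma_j$.

This proves the claim when $A$ has a constant diagonal. If $H_0\propto\Sigma^{-1}$, all $\lambda_j$ are equal and we may rotate freely. Every symmetric matrix has a constant diagonal in some orthonormal basis, so that case is complete.

\emph{Diagonal terms.} Assume (E2) and that the diagonal is not constant. Let $\beta_j=A_{jj}-\bar A$, where $\bar A$ is chosen so that $\sum_j\beta_j\sigma_j=0$. Define
\[
\Gamma(t)=\int\Big(\tau-\sum_je^{t\beta_j}y_j^2\Big)_+dP .
\]
This function is $C^2$, with $\Gamma'(0)=0$ and $\Gamma''(0)=\int(\sum_j\beta_jy_j^2)^2\,d\nu-\sum_j\beta_j^2\sigma_j$. It suffices to show that $\Gamma''(0)<0$. Indeed, since $|y|^2$ is constant on $\partial E$, we then have
\[
\Var_\nu\Big(\sum_jA_{jj}y_j^2\Big)\le\int\Big(\sum_j\beta_jy_j^2\Big)^2d\nu<\sum_j\beta_j^2\sigma_j\le\sum_jA_{jj}^2\sigma_j .
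\]

Substitute $y_j^2=e^{u_j}$ and write $\lse(u)=\log\sum_je^{u_j}$. Then $\Gamma(t)=\int e^{-W(u,t)}\,du$, where
\[
W(u,t)=\psi_1(\lse(u+t\beta))+\psi_2(\lse(u-\log\lambda))-\tfrac12\sum_ju_j ,
\]
with $\psi_1(s)=-\log(\tau-e^s)_+$ and $\psi_2(s)=-\log\varphi(e^s)$. Both functions are convex and non-decreasing, and strictly increasing where finite. So $W$ is convex.

Take $u_0$ with very negative coordinates, so that $W$ is finite near $(u_0,0)$. There the slopes of $\psi_2$ are at least some $c>0$. Hence, locally, $W$ is the sum of a convex function and the smooth function
\[
\psi_1(\lse(u+t\beta))+c\lse(u-\log\lambda).
\]
We have $\psi_1',\psi_1''>0$, and the Hessian of $\lse$ vanishes only along $\ind=(1,\dots,1)^\top$. So the Hessian of the smooth function vanishes in a direction $(\dot u,\dot t)$ only if $\dot u+\dot t\beta=0$ and $\dot u\in\R\ind$. Since $\beta\notin\R\ind$, this forces $(\dot u,\dot t)=0$. Thus $W$ is strongly convex on a ball of some radius $2r$ about $(u_0,0)$.

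Symmetric second differences of a convex function increase with the step length. Hence, for $0<t\le r$ and all $u,v$,
\[
\tfrac12W(u+v,t)+\tfrac12W(u-v,-t)\ge W(u,0)+ct^2\,\ind\{|u-u_0|\le r\}.
\]
The Pr\'ekopa--Leindler inequality states that $\int f_0\ge(\int f_1\int f_2)^{1/2}$ for non-negative functions satisfying $f_0(u)^2\ge f_1(u+v)f_2(u-v)$ for all $u,v$. It yields $\sqrt{\Gamma(t)\Gamma(-t)}\le\Gamma(0)-ct^2$ for small $t$. As $\Gamma'(0)=0$, we conclude that $\Gamma''(0)<0$. \qed

\subsection{Proof of Theorem \ref{thm:pop}}\label{app:pop}

By Lemma~\ref{lem:compact}(ii), optimal trimmings exist and their parameters are fixed points of $F$. We show that there is only one fixed point.

\emph{Location.} Suppose that $a\ne0$, and write the selected ellipsoid as $E=a+E_0$ with $E_0=-E_0$. Then
\[
\int_Ea^\top\Sigma^{-1}(x-a)\,dP=\frac12\int_{E_0}a^\top\Sigma^{-1}y\,\{f(a+y)-f(a-y)\}\,dy<0 .
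\]
Indeed, by (E1) the integrand is non-positive, and it is negative for almost every $y$ with $f(a+y)>0$. So $a^+\ne a$, and every fixed point has $a=0$.

\emph{Scatter, interval-valued data.} Let $V\succ0$ and let $U\ne0$ be symmetric. The block matrix with rows $(V,U)$ and $(U,UV^{-1}U)$ is positive semidefinite. It remains so when $H$ is applied to each block. Taking the Schur complement gives $H(U)H(V)^{-1}H(U)\preceq H(UV^{-1}U)$. For the ellipsoid selected from $(0,V^{-1})$, Proposition~\ref{prop:boundary} therefore gives
\begin{equation}\label{eq:star}
\Var_\nu(x^\top H(U)x)<\int_Ex^\top H(UV^{-1}U)x\,dP .
\end{equation}

Any two distinct positive definite matrices are joined by a curve $V_t=T^\top e^{tY}T$, with $T$ invertible and $Y\ne0$ diagonal. Along it, $\ddot V=\dot VV^{-1}\dot V$ and $\log\det V_t$ is affine. By \eqref{eq:deriv} and \eqref{eq:star}, the function $t\mapsto L(0,V_t^{-1})$ has a positive second derivative. Its first derivative is $\tr\{\dot V(S^+-V^{-1})\}$, which vanishes at fixed points. So the curve contains at most one fixed point.

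\emph{Scatter, conventional data.} At a fixed point, take the coordinates of \ref{app:boundary} with $H_0=S^{-1}$. The fixed point equation gives $\sigma_j=\alpha$ for all $j$. Suppose that $\lambda_i>\lambda_j$, and let $\tilde y$ be $y$ with coordinates $i$ and $j$ exchanged. By (E1),
\[
\sigma_i-\sigma_j=\tfrac12\int_E(y_i^2-y_j^2)\{f(y)-f(\tilde y)\}\,dy>0,
\]
a contradiction. Hence $S\propto\Sigma$. Since $F(0,S)$ does not change when $S$ is rescaled, the fixed point is unique. Proposition~\ref{prop:boundary} now shows that \eqref{eq:star} holds at $\theta_*$ in this case too.

\emph{The derivative.} Put $V=S_*^{-1}$ and $U=V\dot SV$. At $\theta_*$ we have $\dot Q=-2x^\top H(V)\dot a-x^\top H(U)x$. By \eqref{eq:deriv} and the symmetry of $\nu$,
\begin{equation}\label{eq:J}
J(\dot a,\dot S)=\frac1\alpha\Big(2\int xx^\top d\nu\;H(V)\dot a,\ \ \Cov_\nu\big(\Phi(xx^\top),\,x^\top H(U)x\big)\Big).
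\end{equation}
This map is self-adjoint and positive semidefinite for the inner product with norm
\[
\|(\dot a,\dot S)\|^2=\dot a^\top H(V)\dot a+\tr(V\dot SV\dot S).
\]
The eigenvalues of the location block are $2\alpha^{-1}\int y_i^2\,d\nu$. They lie in $(0,1)$ by \eqref{eq:chord} with $u=1$. On the scatter block, \eqref{eq:star} and the fixed point equation give, for $\dot S\ne0$,
\[
\langle\dot S,J\dot S\rangle=\alpha^{-1}\Var_\nu(x^\top H(U)x)<\tr(US_*US_*)=\|\dot S\|^2 .\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:stable}}\label{app:stable}

By Theorem~\ref{thm:pop}, there are $\rho<1$ and an open $\|\cdot\|$-ball $\mathcal U$ about $\theta_*$ on which $\|F(\theta)-\theta_*\|\le\rho\|\theta-\theta_*\|$. For $t\ge t_0$ the run lies in $\Theta$. By Lemma~\ref{lem:compact}(iii), a step from $\mathcal U$ satisfies
\[
\|\theta_{t+1}-\theta_*\|\le\rho\|\theta_t-\theta_*\|+C\Delta .
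\]
For small $\Delta_0$, the run therefore stays in $\mathcal U$ once it has entered.

On the compact set $\Theta\setminus\mathcal U$, the continuous function $L-L\circ F$ is positive, by \eqref{eq:descent} and the uniqueness of the fixed point. So it is at least some $2\delta>0$. For small $\Delta_0$, Lemma~\ref{lem:compact}(iii) shows that each step from $\Theta\setminus\mathcal U$ lowers $L$ by at least $\delta$. Since $L$ is bounded on $\Theta$, the run enters $\mathcal U$ by time $t_0+C$. Iterating the displayed inequality gives the bound. For a fixed trimming, apply it to the constant run and let $t\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

For $m\ge d+2$ and $z\ne z'$, the polynomial $\det S_B(z)-\det S_B(z')$ in the data is not identically zero. To see this, send an observation selected only by $z$ to infinity. So $\hat z$ is almost surely unique.

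Almost surely, every $S_B(z)$ is nonsingular and no quadric contains more than $\binom{d+2}2$ observations. By Sauer's lemma, C-steps can then select at most $CN^C$ different subsets among any $N\ge1$ observations. Consequently (a) and (b) hold almost surely if $k\ge r'n$, for any fixed $r'>0$. We assume $k\le r'n$, with $r'$ small, and we may take $k$ to be an integer.

\emph{Step 1: the sample step as a perturbation of $F$.} For $(\theta,e)$ near $(\theta_*,0)$, with $e\in\R^D$, define $\mathcal F(\theta,e)$ by
\[
G(\theta,\tau)+e=\alpha\,\pi(\mathcal F(\theta,e)).
\]
The first coordinate of this equation determines $\tau$. The map $\mathcal F$ is $C^1$, and $\mathcal F(\cdot,0)=F$. By Lemma~\ref{lem:compact}(iii), a C-step with trimming $w$ and threshold $\tau$ satisfies
\begin{equation}\label{eq:pert}
\theta^+=\mathcal F(\theta,e),\qquad e=\frac\alpha{\alpha'}\int hw\,dP'-G(\omega)=O(\Delta).
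\end{equation}
In the sample, we take $\tau$ to be the $m$-th smallest distance. The number of ties is bounded, so
\begin{equation}\label{eq:Z}
e=\frac{Z(\omega)}n+O\Big(\frac1n\Big),\qquad Z(\omega)=\sum_ih(x_i)\ind_{E_\omega}(x_i)-nG(\omega).
\end{equation}
Let $\omega_*=(\theta_*,\tau_*)$, with $\tau_*=\tau_{\theta_*}$. By Theorem~\ref{thm:stable} and Lemma~\ref{lem:compact}(iii), every fixed point has $|\omega-\omega_*|\le C\Delta$.

\emph{Step 2: fluctuations near a deterministic ellipsoid.} Let $\omega$ be near $\omega_*$ and $0<j\le rn$, with $r$ a small constant. Define the shell
\[
T_j(\omega)=\{x:|Q_\theta(x)-\tau|\le C_0j/n\}.
\]
Here $C_0$ is chosen so that, outside the shell, $Q_{\theta'}-\tau'$ has the same strict sign as $Q_\theta-\tau$ whenever $|\omega'-\omega|\le j/n$. We have $P(T_j)\le C_1j/n\le1/4$. Let $N_j(\omega)$ be the number of observations in the shell.

Given $\eta>0$, call $\omega$ \emph{$j$-bad} if
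\[
N_j(\omega)>2C_1j\qquad\text{or}\qquad\sup_{|\omega'-\omega|\le j/n}|Z(\omega')-Z(\omega)|>\eta j .
\]
This event depends only on the observations in the shell. We claim that
\begin{equation}\label{eq:bad}
\Prob(\omega\text{ is $j$-bad})\le C_\eta e^{-c_\eta j}.
\end{equation}

The count $N_j$ is handled by the binomial tail bound. For the supremum, cover the ball by a bounded number of balls with centers $\omega_l$ and radius $\eta'j/n$. Each difference $Z(\omega_l)-Z(\omega)$ is a sum of independent, centered, bounded vectors with total variance at most $Cj$. By Bernstein's inequality, its norm is at most $\eta j/2$, except with probability exponentially small in $j$. Within a small ball, $Z$ varies by at most $C\{N_{\eta'j}(\omega_l)+\eta'j\}$. This is at most $C\eta'j$, except with probability exponentially small in $j$. Choosing $\eta'$ small proves \eqref{eq:bad}.

\emph{Step 3: fluctuations near the optimal ellipsoid.} The optimal $\hat\omega=(\hat\theta,\hat\tau)$ depends on the data, so \eqref{eq:bad} does not apply to it directly. Take the grid $(n\sqrt D)^{-1}\mathbb Z^D$, and let $\omega^\circ$ be a grid point within $1/n$ of $\hat\omega$. By \eqref{eq:vc}, with probability at least $1-e^{-k}$ we have $\Delta\le C\sqrt{k/n}$. In that case $\omega^\circ$ belongs to a deterministic set of at most $C(kn)^{D/2}$ grid points near $\omega_*$.

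Since $\sum_i\hat z_ih(x_i)=m\pi(\hat\theta)$, the point $\omega=\omega^\circ$ satisfies, for every $j\ge1$,
\begin{equation}\label{eq:approx}
\Big|\sum_ih(x_i)\ind_{E_\omega}(x_i)-m\pi(\theta)\Big|\le C(1+N_j(\omega)).
\end{equation}
We show that, at a given grid point, \eqref{eq:approx} is unlikely whatever happens in the shell.

Fix $\omega$ and $j$, and condition on the observations in $T_j(\omega)$. The others are independent with distribution $P(\cdot\mid T_j^c)$. Let $B_0$ be a fixed small ball about $0$. Under this conditional distribution, the law of $h(x)\ind_{E_\omega}(x)$ dominates $c$ times the sum of $\delta_0$ and the law of $h$ at a uniform point of $B_0$. That sum lies on no affine hyperplane, because the coordinates of $h$ are linearly independent. Hence the characteristic function has modulus at most $1-c|\xi|^2$ for $|\xi|\le\xi_0$, with $c$ and $\xi_0$ independent of $\omega$ and $j$.

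The inequality of Esseen (1966) states that, for a random vector $Y\in\R^D$,
\[
\sup_y\Prob(|Y-y|\le1)\le C(D,\xi_0)\int_{|\xi|\le\xi_0}|\E e^{i\xi^\top Y}|\,d\xi .
\]
If $N_j\le n/2$, it shows that \eqref{eq:approx} has conditional probability at most $C(1+N_j)^Dn^{-D/2}$. We also have $\E(1+N_j)^{2D}\le Cj^{2D}$ and $\Prob(N_j>n/2)\le e^{-cn}$. By \eqref{eq:bad} and the Cauchy--Schwarz inequality,
\[
\Prob\big(\omega\text{ is $j$-bad and satisfies \eqref{eq:approx}}\big)\le C_\eta\,n^{-D/2}j^De^{-c_\eta j/2}+e^{-cn}.
\]

Now sum over the grid points and over the integers $k\le j\le rn$. The factor $n^{-D/2}$ cancels the power of $n$ in the size of the grid. Hence, with probability at least $1-Ce^{-ck}$, where the constants depend on $\eta$, we have $\Delta\le C\sqrt{k/n}$ and $\omega^\circ$ is not $j$-bad for any such $j$. On this event,
\begin{equation}\label{eq:modulus}
|Z(\omega)-Z(\hat\omega)|\le2\eta\,(n|\omega-\hat\omega|+k+2)\qquad\text{whenever }|\omega-\hat\omega|\le r/2 .
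\end{equation}

\emph{Step 4: contraction towards the optimum.} We work on the event of Step 3. Near $\theta_*$, the $m$-th smallest distance is a Lipschitz function of $\theta$, because all the ellipsoids involved lie in a fixed ball. So $|\omega-\hat\omega|\le C\|\theta-\hat\theta\|$.

On a convex neighborhood of $(\theta_*,0)$, we have $\|\partial_\theta\mathcal F\|\le\rho<1$, and $\partial_e\mathcal F$ is bounded. Equations \eqref{eq:pert}, \eqref{eq:Z} and \eqref{eq:modulus} then give, for $\theta$ in a fixed neighborhood of $\theta_*$,
\[
\|\theta^+-\hat\theta\|\le(\rho+C_2\eta)\|\theta-\hat\theta\|+Ck/n ,
\]
where $C_2$ does not depend on $\eta$. Fix $\eta$ with $\rho+C_2\eta<1$, and then take $r'$ small.

By Theorem~\ref{thm:stable}, every run stays in this neighborhood from time $t_0+C$ on. After $C\log n$ further steps, it satisfies $\|\theta_t-\hat\theta\|\le Ck/n$. Every fixed point satisfies the same bound.

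Any subset selected from such a parameter agrees with $\hat z$ outside $T_{Ck}(\omega^\circ)$, and this shell contains at most $Ck$ observations. This proves (a). It also leaves at most $Ck^C$ possible subsets. A run cannot repeat a subset before it reaches a fixed point, so (b) follows.

Finally, $|Q_{\hat\theta}-\hat\tau|\le Ck/n$ on the shell. By \eqref{eq:identity}, every fixed point satisfies
\[
0\le g(z)-g(\hat z)\le\frac1m\sum_i(z_i-\hat z_i)\{Q_{\hat\theta}(x_i)-\hat\tau\}\le Ck^2/n^2 .\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:count}}\label{app:count}

We derive a counting formula of Kac--Rice type. Let $\tilde h$ be $h$ without its first coordinate, and use the last $D-1$ coordinates of $\pi(\theta)$ as coordinates for $\theta$. This does not change $J$, since $\mu=0$. In these coordinates, the sample step is the average $\hat F(\theta)=m^{-1}\sum_iz_i\tilde h(x_i)$. Denote its threshold by $\tau_n(\theta)$.

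Let $\mathcal B=\{\theta:\sqrt n\,|\theta-\theta_*|<R\}$. Let $\mathcal N_{n,R}$ count the fixed points with $\theta(z)\in\mathcal B$ and $|\tau_n(\theta(z))-\tau_*|<r$, where $r$ is small. We choose $R$ and $r$ outside a countable set, so that the boundary cases have probability zero for all $n$.

\emph{Counting formula.} Almost surely, for every $z$, no selected observation is tied with an unselected one under $\theta(z)$. So whether $z$ is selected from $\theta$ is constant for $\theta$ near $\theta(z)$. Let $v_\epsilon$ be the volume of a ball of radius $\epsilon$. Then
\[
\frac1{v_\epsilon}\int_{\mathcal B}\ind\{|\hat F(\theta)-\theta|<\epsilon,\ |\tau_n(\theta)-\tau_*|<r\}\,d\theta
\]
is a sum over $z$ of terms in $[0,1]$, and it tends to $\mathcal N_{n,R}$ as $\epsilon\downarrow0$. By dominated convergence,
\begin{equation}\label{eq:rice}
\E\,\mathcal N_{n,R}=\lim_{\epsilon\downarrow0}\frac1{v_\epsilon}\int_{\mathcal B}\Prob\big(|\hat F(\theta)-\theta|<\epsilon,\ |\tau_n(\theta)-\tau_*|<r\big)\,d\theta .
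\end{equation}

\emph{Local limit theorem.} Fix $\theta\in\mathcal B$ and condition on the $m$-th nearest observation. The $m-1$ nearer ones are independent with distribution $P(\cdot\mid E_\omega)$, where $\omega=(\theta,\tau_n(\theta))$. Let $\chi_\omega$ be the characteristic function of $\tilde h(x)$ under this distribution. Its phase at $\xi=(\xi_1,\xi_2)$ is $\xi_1^\top x+x^\top H(\xi_2)x$. Since $H$ is injective, there is a direction in which either the first or the second derivative of the phase has modulus at least $c|\xi|$ throughout $E_\omega$.

We use van der Corput's lemma (Stein, 1993, Chapter VIII). If $\phi$ is quadratic on an interval, with $|\phi'|\ge\lambda\ge1$ or $|\phi''|\ge\lambda\ge1$, then $|\int e^{i\phi}u|$ is at most $C\lambda^{-1/2}$ times the sum of $\sup|u|$ and the total variation of $u$. The function $f\ind_{E_\omega}$ is bounded and unimodal on every line. Hence $|\chi_\omega(\xi)|\le C|\xi|^{-1/2}$, uniformly for $\omega$ near $\omega_*$.

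By continuity and compactness, $|\chi_\omega|$ is also uniformly bounded away from $1$ outside any neighborhood of $0$. The summands are bounded, and their covariance matrix $\Omega_\omega$ is continuous and positive definite. Fourier inversion now gives the local limit theorem, uniformly in $\omega$. That is, the conditional density of
\[
\sqrt n\,\{\hat F(\theta)-\E(\tilde h\mid E_\omega)\}
\]
differs uniformly by $o(1)$ from the $N(0,\Omega_\omega/\alpha)$ density. The $m$-th observation only contributes a shift of order $n^{-1/2}$.

The mass $P(E_\omega)$ is the $m$-th order statistic of $n$ uniform variables. So $\sqrt n\,(P(E_\omega)-\alpha)$ has a normal limit, and its law does not depend on $\theta$. For a fixed vector $v$, uniformly in $\theta\in\mathcal B$,
\[
\E(\tilde h\mid E_\omega)=F(\theta)+v\,(P(E_\omega)-\alpha)+o_P(n^{-1/2}).
\]
Now average over the conditioning. On the event $|\tau_n(\theta)-\tau_*|<r$, the density of $\sqrt n\,(\hat F(\theta)-F(\theta))$ converges to a fixed normal density $\gamma$. The convergence is uniform in the argument and in $\theta\in\mathcal B$.

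\emph{Conclusion.} For $\theta=\theta_*+u/\sqrt n$, we have $\sqrt n\,(\theta-F(\theta))=(I-J)u+o(1)$. So \eqref{eq:rice} gives
\[
\lim_{n\to\infty}\E\,\mathcal N_{n,R}=\int_{|u|<R}\gamma((I-J)u)\,du ,
\]
which tends to $1/\det(I-J)$ as $R\to\infty$.

Theorem~\ref{thm:main}(b) shows that $\E\,\mathcal N_n^2$ is bounded. Moreover, $\mathcal N_n=\mathcal N_{n,R}$ unless $\Delta\ge c\min(R/\sqrt n,1)$. By \eqref{eq:vc} and the Cauchy--Schwarz inequality, $\limsup_n\E(\mathcal N_n-\mathcal N_{n,R})\to0$ as $R\to\infty$. This proves the formula, and the limit exceeds one by Theorem~\ref{thm:pop}.

Finally, $\Prob(\mathcal N_n\ge2)\ge(\E\,\mathcal N_n-1)^2/\E\,\mathcal N_n^2$, and almost surely only one fixed point is optimal. \qed

\section{Proofs from Sections \ref{sec:robust} and \ref{sec:examples}}

\subsection{Proof of Proposition \ref{prop:if}}\label{app:if}

Take $\mu=0$ and write $e=(e_0,e_1,e_2)$. At $(\theta_*,0)$, a perturbation $e$ changes $\tau$ by $-e_0/\nu(\R^d)$ to first order. It therefore changes $G$ by $-e_0(1,0,\bar B)$, and
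\[
\partial_e\mathcal F\,e=\alpha^{-1}(e_1,\ e_2-e_0\bar B).
\]
A fixed trimming satisfies $\theta=\mathcal F(\theta,e)$, where $e$ and $\omega-\omega_*$ are $O(\Delta)$. Hence
\[
\theta-\theta_*=(I-J)^{-1}\partial_e\mathcal F\,e+o(\Delta).
\]
Since $G(\omega_*)=\alpha(1,0,S_*)$, the linear map on the right sends $h(x)\ind_{E_*}(x)-G(\omega_*)$ to $\mathrm{IF}(x)$.

For the point-mass contamination, $\Delta\le\varepsilon$ and $e=\varepsilon\{h(x)\ind_{E_*}(x)-G(\omega)\}$ for small $\varepsilon$. This gives the first claim.

In the sample, $\Delta=O_P(n^{-1/2})$. Apply \eqref{eq:bad} at $\omega_*$ with $j=R\sqrt n$, for $R$ large and $\eta$ arbitrarily small. Together with \eqref{eq:Z}, it gives $e=Z(\omega_*)/n+o_P(n^{-1/2})$, uniformly over the fixed points. This gives the second claim. \qed

\subsection{Proof of Proposition \ref{prop:bdp}}\label{app:bdp}

Here the constants depend on the original data.

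(a) Suppose that fewer than $\min(n-m+1,m-\kappa)$ observations are replaced. Every $m$-subset contains $\kappa+1$ original observations, so $S_B(z)\succeq cI$. Some $m$-subset is entirely original, so the optimal determinant is bounded. Hence $S_B(\hat z)$ is bounded. Each selected original observation has squared distance at most $mp$, so the barycenter is bounded too.

Conversely, replace $m-\kappa$ observations outside a singular $\kappa$-subset by copies of one of its members. The optimal matrix is then singular. Alternatively, send $n-m+1$ observations to infinity, far from one another. Then $\tr S_B(z)\to\infty$ for every $z$.

(b) Replace $k$ observations by copies of a point $x_0$. Let $z$ minimize $g$ among the subsets that contain all the copies, and write $\theta=\theta(z)=(a,S)$ and $v=x_0-a$. The selected original observations have mean $a-kv/(m-k)$, so $S\succeq\frac k{m-k}\Phi(vv^\top)$. Since $\Phi(vv^\top)$ has rank at most $\ell$,
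\[
Q_\theta(x_0)\le\ell(m-k)/k\le p .
\]
The mean of $Q_\theta$ over $z$ is $p$, so some selected original observation is at least as far as $x_0$. By \eqref{eq:identity} and the minimality of $z$, the selected original observations are the $m-k$ nearest original ones. Hence $z$ is a fixed point. Its barycenter diverges as $x_0\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Here $\Phi(M)=M_{CC}+M_{RR}/12$. Let $Y\in\R^4$ have density proportional to $(1-|y|^2)_+$. Let $\varrho$ be independent of $Y$. It equals $\zeta$ with probability $\alpha-K^{-4}$, equals $1$ with probability $\lambda K^{-2}$, and equals $K$ otherwise. The parameters are $\lambda\in[0,\lambda_1]$, a large $K$ and a small $\zeta>0$. Put
\[
x=\mu+\varrho\,\big(Y_1,\ Y_2,\ \sqrt{12}\,\zeta Y_3,\ \sqrt{12}\,Y_4\big)^\top .
\]
This distribution is elliptical, has compact support and satisfies (E1). The ranges are positive for a suitable $\mu$.

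For $a=\mu$ and $S^{-1}=\diag(v,1/v)$ with $v=K^2\beta$, we have
\[
Q=\varrho^2\{v(Y_1^2+\zeta^2Y_3^2)+(Y_2^2+Y_4^2)/v\}.
\]
Let $T(\beta)$ be $K^6$ times the integral over $(0,\alpha)$ of the quantile function of $Q$. Minimizing $L$ over the scale of $S$ gives $2\log T(\beta)$ plus a constant.

The problem is invariant under changing the sign of the centered coordinates of either variable. So a unique optimal parameter would have $a=\mu$ and a diagonal $S$. By Lemma~\ref{lem:compact}(ii), $T$ would then have a unique minimizer. We choose the parameters so that it has two.

First let $\zeta=0$. Then
\[
T(\beta)=\int_0^\infty(1-\mathcal G(s,\beta))_+\,ds,\qquad \mathcal G(s,\beta)=K^4\,\Prob(\varrho\ge1,\ Q\le sK^{-2}).
\]
The marginal densities of $Y$ are bounded, and bounded below near $0$. Hence $\Prob\{Y_1^2/u_1^2+(Y_2^2+Y_4^2)/u_2^2\le1\}$ is within constant factors of $\min(1,u_1)\min(1,u_2^2)$. Put
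\[
b(s,\beta)=s\min\{(s\beta)^{1/2},(s\beta)^{-1/2}\}.
\]
For large $K$, with constants depending only on $\alpha$, we obtain
\begin{gather*}
\mathcal G(s,\beta)\le C\{\lambda\,b(s,\beta)+b(s,\beta/K^2)\}\qquad\text{for all }s,\beta>0,\\
\mathcal G(s,1)\ge c\lambda\,b(s,1),\qquad\mathcal G(s,K^2)\ge c\,b(s,1)\qquad\text{for }s\le K^4 .
\end{gather*}

The lower bounds give $T(K^2)\le C$ for all $\lambda$. They also give $T(1)\le C\lambda_1^{-2/3}$ for $\lambda=\lambda_1$ large. For fixed $\lambda_1$ and $K\to\infty$, the upper bound has three consequences.
\begin{itemize}
\item For $\beta\ge K$, we have $\mathcal G\le C\{\lambda_1(s/K)^{1/2}+s\}$. So $\inf_{\beta\ge K}T\ge c$, with $c$ independent of $\lambda_1$.
\item For $\beta=K$, we have $\mathcal G\le CK^{-1/2}(\lambda_1s^{1/2}+s^{3/2})$. So $T(K)\to\infty$, uniformly in $\lambda$.
\item For $\lambda=0$ and $\beta\le K$, we have $\mathcal G\le CK^{-1/2}s^{3/2}$. So $\inf_{\beta\le K}T\to\infty$.
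\end{itemize}
Choose $\lambda_1$ large and then $K$ large. We obtain
\begin{gather*}
T(1)<\inf_{\beta\ge K}T\quad\text{for }\lambda=\lambda_1,\qquad T(K^2)<\inf_{\beta\le K}T\quad\text{for }\lambda=0,\\
T(K^2)+1<T(K)\quad\text{for all }\lambda\in[0,\lambda_1].
\end{gather*}

Passing to $\zeta>0$ increases $Q$ pointwise. For $\beta\in\{1,K^2\}$, the increase tends to zero uniformly as $\zeta\to0$. So the first two inequalities, and $T(K^2)<T(K)$ for all $\lambda$, persist for small $\zeta>0$.

For such a $\zeta$, the function $T$ is continuous in $(\lambda,\beta)$. It tends to infinity as $\beta\to0$ or $\beta\to\infty$, uniformly in $\lambda$. Hence $\min_{\beta\le K}T-\min_{\beta\ge K}T$ is continuous in $\lambda$. It changes sign on $[0,\lambda_1]$, so it vanishes at some $\lambda$. For that $\lambda$, the point $\beta=K$ is not a minimizer, and $T$ has a minimizer on each side of it. \qed

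\end{document}
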